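# A short proof of the stability of Khintchine's inequality for $p\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakimiuk proved that a normalized Rademacher sum $S=\sum a_i\varepsilon_i$ satisfies $\mathbb E|S|^p\le \mathbb E|G|^p-C_p\sum a_i^4$ for every $p\ge3$, where $G$ is standard Gaussian. We give a self-contained proof in under a page, with $C_p=\mathbb E|G|^p/36$. One argument covers all exponents and all coefficient vectors, and it uses no concentration or small-ball estimate. A second short argument gives Jakimiuk's two fixed-dimension stability theorems.

## 1. Results and previous work

Throughout, $\varepsilon_1,\varepsilon_2,\dots$ are independent symmetric signs. The variable $G$ is a standard Gaussian independent of them, with density $\varphi$, and $\mu_r=\mathbb E|G|^r$ for $r>-1$. For real $a_1,\dots,a_n$ with $\sum a_i^2=1$, put
$$
S=\sum_{i=1}^n a_i\varepsilon_i,\qquad q=\sum_{i=1}^n a_i^4,\qquad S_n=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_i .
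$$

For $p\ge3$, the sharp inequality $\mathbb E|S|^p\le\mu_p$ goes back to Whittle [W]. The inequality $\mathbb E|S|^p\le \mathbb E|S_n|^p$ is due to Eaton [E] and Komorowski [K]. The main theorem of Jakimiuk [J, Theorem 1] says that $\mathbb E|S|^p\le\mu_p-C_pq$ for some $C_p>0$ depending only on $p$. We prove it in the following form.

**Theorem 1.** *For every $p\ge3$,*
$$
\mathbb E|S|^p\le \mathbb E|G|^p-\frac{\mathbb E|G|^p}{36}\sum_{i=1}^n a_i^4 .
$$

The other two theorems of [J] follow from the next statement, which is not needed for Theorem 1.

**Theorem 2.** *For every $p\ge3$, with $c_p=p(p-1)(p-2)\,12^{-1-p/2}$,*
$$
\mathbb E|S|^p\le \mathbb E|S_n|^p-c_p\sum_{i=1}^n\Big(a_i^2-\frac1n\Big)^2 .
$$

### Known proofs

**All $p\ge 3$.** Jakimiuk [J] replaces the signs by Gaussians one at a time and estimates the gain at each step. He treats $p=3$, $3<p<4$, $p=4$ and $p>4$ separately, and handles a large coefficient by Schur monotonicity. The proof uses tail bounds, lower Khintchine inequalities and the central limit theorem. It also uses a small-ball estimate of Dzindzalieta and Götze [DG], which rests on the Berry–Esseen theorem. I know of no other earlier proof for $3<p<4$.

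**The range $p\ge4$.** Barański, Murawski, Nayar and Oleszkiewicz [BMNO] independently proved $\mathbb E|S|^p\le\mu_p(1-2q/3)^{p/4}$. Their integration-by-parts identity gives a quick route to stability in this range. That route invokes the sharp Khintchine inequality at exponent $p-2$, so it relies on Haagerup's theorem [H] for $4<p<5$ and does not apply for $p<4$. Gao and Qian [GQ] proved that the optimal constant for $p\ge4$ is $C_p=\mu_p-1$, and that this value fails for $2<p<4$.

**Fixed dimension.** The inequality of Theorem 2, with another constant, is [J, Theorem 2] for $p>3$. For $p=3$, Jakimiuk conjectured it and proved a weaker bound [J, Theorem 3]. Gao and Qian [GQ] proved the conjecture, stating it with constant $1/100$. Their proof also uses [DG].

### What is new

The contribution is the proofs. We obtain Theorem 1 by applying the classical comparison lemma twice, in its original form with no deficit term. The first application replaces $|x|^p$ by a Gaussian smoothing of it. The fourth derivative of the smoothed function is at least a positive multiple of $1-x^2/2$. The second application therefore reduces the theorem to the formulas for $\mathbb ES^4$ and $\mathbb ES^6$. None of the case distinctions or outside results listed above is needed.

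The constant in Theorem 1 is within a factor $36$ of optimal for every $p\ge3$, since $n=1$ forces $C_p\le\mu_p-1$. By contrast, the constants in [J, §5.2] tend to $0$ both as $p\downarrow3$ and as $p\to\infty$. For $p\ge4$ the constants of [BMNO] and [GQ] are better than ours, and we do not reprove those sharp results.

Theorem 2 is also proved by a single self-contained argument. It gives $c_3>1/84$.

## 2. Proof of Theorem 1

The following lemma is the classical route to $\mathbb E|S|^p\le\mu_p$; see [W, E, FHJSZ]. We include its proof.

**Lemma 3.** *Let $f\in C^2(\mathbb R)$ have polynomial growth, and let $f''$ be convex. Let $X_1,\dots,X_n$ be independent symmetric random variables with variance $1$ and all moments finite. Then $\mathbb Ef(S)\le\mathbb Ef(\sum a_iX_i)$.*

*Proof.* For $t\ge0$ let $\psi_x(t)=\frac12\big(f(x+\sqrt t)+f(x-\sqrt t)\big)$. For $t>0$,
$$
\psi_x'(t)=\frac14\int_0^1\big(f''(x+u\sqrt t)+f''(x-u\sqrt t)\big)\,du. \tag{1}
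$$
This is nondecreasing in $t$, because $y\mapsto f''(x+y)+f''(x-y)$ is even and convex. So $\psi_x$ is convex, and Jensen's inequality gives
$$
\mathbb Ef(x+a_i\varepsilon_i)=\psi_x(a_i^2)\le\mathbb E\psi_x(a_i^2X_i^2)=\mathbb Ef(x+a_iX_i).
$$
Now replace the summands one at a time, conditioning on the others. ∎

We also use the standard identities
$$
\mathbb ES^4=3-2q,\qquad \mathbb ES^6=15-30q+16\sum a_i^6,
$$
which can be read off from $\mathbb Ee^{zS}=\prod\cosh(a_iz)$. Since $\mathbb EG^4=3$ and $\mathbb EG^6=15$, the polynomial $P(x)=x^4/24-x^6/720$ satisfies
$$
P^{(4)}(x)=1-\frac{x^2}2,\qquad \mathbb EP(G)-\mathbb EP(S)=\frac q{24}+\frac1{45}\sum a_i^6\ \ge\ \frac q{24}. \tag{2}
$$

*Proof of Theorem 1.* Both sides of the inequality are continuous in $p$, so we may assume $p>3$. Fix $\delta\in(0,1]$ and put
$$
g(x)=\mathbb E|\delta x+G|^p=\int_{\mathbb R}|y|^p\varphi(y-\delta x)\,dy,\qquad A=\delta^4p(p-2)\mu_p .
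$$
The function $g$ is smooth and has polynomial growth. We differentiate four times and integrate by parts, which is legitimate because $|y|^{p-4}$ is locally integrable. Symmetrizing in $y$ then gives
$$
\begin{aligned}
g^{(4)}(x)&=\delta^4p(p-1)(p-2)(p-3)\int_{\mathbb R}|y|^{p-4}\varphi(y-\delta x)\,dy\\
&=\delta^4p(p-1)(p-2)(p-3)\,e^{-\delta^2x^2/2}\;\mathbb E\big[|G|^{p-4}\cosh(\delta xG)\big]\\
&\ge A\Big(1-\frac{x^2}{2}\Big).
\end{aligned}
$$
The last step uses $\cosh\ge1$, the identity $(p-1)(p-3)\mu_{p-4}=\mu_p$, and $e^{-\delta^2x^2/2}\ge1-x^2/2$. Hence $g-AP$ has a convex second derivative.

Let $G_1,\dots,G_n$ be independent standard Gaussians, independent of the signs. Lemma 3 with $f=|x|^p$ and $X_i=(\delta\varepsilon_i+G_i)/\sqrt{1+\delta^2}$ gives
$$
(1+\delta^2)^{p/2}\,\mathbb E|S|^p\le\mathbb E|\delta S+G|^p=\mathbb Eg(S).
$$
Lemma 3 with $f=g-AP$ and $X_i=G_i$, together with (2), gives
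$$
\mathbb Eg(S)\le\mathbb Eg(G)-\frac{Aq}{24}=(1+\delta^2)^{p/2}\mu_p-\frac{Aq}{24}.
$$
Therefore
$$
\mathbb E|S|^p\le\mu_p-\frac{\delta^4p(p-2)}{24\,(1+\delta^2)^{p/2}}\;\mu_p\,q .
$$
Take $\delta^2=3/p$. Then $\delta^4p(p-2)=9(1-2/p)\ge3$ and $(1+\delta^2)^{p/2}\le e^{3/2}<9/2$. So the fraction is at least $1/36$. ∎

**Remark.** Away from the origin, the fourth derivative of $|x|^p$ tends to zero as $p\downarrow3$, and its mass concentrates at the origin. This is why the earlier proofs need a small-ball estimate at $p=3$. After smoothing, the factor $p-3$ is cancelled by the pole of $\mu_{p-4}$, so nothing degenerates.

## 3. Proof of Theorem 2

By continuity we again assume $p>3$. Put $K=p(p-1)(p-2)$ and let
$$
h(x)=K\operatorname{sgn}(x)|x|^{p-3}
$$
be the third derivative of $|x|^p$. It is continuous, odd and nondecreasing. The same is then true of $y\mapsto\mathbb Eh(R+y)$ for every bounded symmetric random variable $R$.

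The next lemma takes the place of all the concentration estimates in [J]. Its proof expands $\mathbb E[Xh(X)]$ one summand at a time, as in Stein's method and in [BMNO, Lemma 4].

**Lemma 4.** *Let $s>0$ and let $R=\sum b_i\varepsilon_i$ be a finite, possibly empty, sum with $0\le b_i\le s$ and $s^2+\sum b_i^2=1$. Then $H(y)=\mathbb Eh(R+y)$ satisfies $H(s)\ge144\,c_p\,s$.*

*Proof.* Let $U$ be uniform on $[-1,1]$ and independent of the signs. Put
$$
X=R+sU,\qquad H_i(y)=\mathbb Eh(R-b_i\varepsilon_i+y),\qquad \tau=\Big(\sum b_i^2+\frac{s^2}4\Big)^{1/2}\in\Big[\frac12,1\Big].
$$
Each $H_i$ is odd and nondecreasing. Since $s\ge b_i$,
$$
2H(s)=H_i(s+b_i)+H_i(s-b_i)\ge H_i(s+b_i).
$$
Using the oddness of $H_i$ in both equalities below, we get
$$
\mathbb E[\varepsilon_ih(X)]=\mathbb EH_i(b_i+sU)=\frac1{2s}\int_{s-b_i}^{s+b_i}H_i(y)\,dy\le\frac{2b_i}{s}H(s).
$$
Also $\mathbb E[Uh(X)]=\int_0^1uH(su)\,du\le H(s)/2$. Summing these bounds with weights $b_i$ and $s$ gives
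$$
K\,\mathbb E|X|^{p-2}=\mathbb E[Xh(X)]\le\frac{2\tau^2}{s}H(s). \tag{3}
$$

The Rademacher sum $Y=R+\frac s2\operatorname{sgn}U$ is the conditional expectation of $X$ given $R$ and $\operatorname{sgn}U$. It has $\mathbb EY^2=\tau^2$ and $\mathbb EY^4\le3\tau^4$. By the inequalities of Jensen and Hölder,
$$
\big(\mathbb E|X|^{p-2}\big)^{1/(p-2)}\ge\mathbb E|X|\ge\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge\frac\tau{\sqrt3}.
$$
Insert this in (3) and use $\tau^{p-4}\ge\tau^{p-3}\ge2^{3-p}$. The result is $H(s)\ge K\,12^{1-p/2}s=144\,c_p\,s$. ∎

*Proof of Theorem 2.* We may assume $n\ge2$ and $a_1\ge\dots\ge a_n\ge0$. As Gao and Qian [GQ] do for $p=3$, we average the largest and smallest squared coefficients. Put
$$
s=\sqrt{a_1^2+a_n^2},\qquad w=2a_1a_n\in[0,s^2],\qquad R=\sum_{1<i<n}a_i\varepsilon_i .
$$
Let $S'$ and $q'$ be obtained from $S$ and $q$ by replacing both $a_1$ and $a_n$ with $s/\sqrt2$. With $\psi(t)=\mathbb E|R+\sqrt t\,\varepsilon_1|^p$, we have
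$$
\mathbb E|S|^p=\frac{\psi(s^2-w)+\psi(s^2+w)}2,\qquad \mathbb E|S'|^p=\frac{\psi(0)+\psi(2s^2)}2,
$$
and
$$
q-q'=\frac{(a_1^2-a_n^2)^2}2=\frac{s^4-w^2}2 .
$$

Take $f=|x|^p$ in (1), average over $x=R$, and differentiate in $t$. With $H$ as in Lemma 4, this gives, for $0<t\le2s^2$,
$$
\psi''(t)=\frac1{4t^{3/2}}\int_0^{\sqrt t}yH(y)\,dy\ \ge\ \frac{(t-s^2)_+}{8t^{3/2}}H(s)\ \ge\ \frac{6c_p}{s^2}(t-s^2)_+ .
$$
The first inequality holds because $H$ is nonnegative and nondecreasing on $[0,\infty)$. The second follows from Lemma 4 and $t^{3/2}\le3s^3$.

Thus $\psi(t)-c_ps^{-2}(t-s^2)_+^3$ is convex on $[0,2s^2]$. Its mean over the two endpoints is therefore at least its mean over the two points $s^2\pm w$. Hence
$$
\mathbb E|S'|^p-\mathbb E|S|^p\ \ge\ c_p\,\frac{s^6-w^3}{2s^2}\ \ge\ c_p\,\frac{s^4-w^2}2=c_p\,(q-q'). \tag{4}
$$

Fix $c<c_p$. The continuous function $a\mapsto\mathbb E|S|^p+cq$ attains its maximum on the compact set of nonnegative unit vectors. By (4), its value can be strictly increased at any vector whose coordinates are not all equal. So the maximum is attained at $a_1=\dots=a_n=n^{-1/2}$, and
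$$
\mathbb E|S|^p+cq\le\mathbb E|S_n|^p+\frac cn .
$$
Let $c\uparrow c_p$ and use $q-1/n=\sum(a_i^2-1/n)^2$. ∎

**Deduction of [J, Theorem 3].** For $a_1\ge\dots\ge a_n\ge0$, that theorem asserts $\mathbb E|S|^3\le\mathbb E|S_n|^3-CD$ with a universal $C>0$, where
$$
D=\sum_{i:\,a_i^2>1/n}\frac{\sqrt{\frac1n\big(a_i^2+a_n^2-\frac1n\big)}}{a_1^2+\frac1n}\Big(a_i^2-\frac1n\Big)_+\Big(\frac1n-a_{n+1-i}^2\Big)_+ .
$$
Since $a_n^2\le1/n$, each square root is at most $a_1/\sqrt n\le\frac12(a_1^2+\frac1n)$. The inequality $xy\le\frac12(x^2+y^2)$ then gives $D\le\frac14\sum(a_i^2-\frac1n)^2$. So Theorem 2 yields the assertion with $C=4c_3>1/21$.

## References

[BMNO] A. Barański, D. Murawski, P. Nayar, K. Oleszkiewicz, *On the optimal $L_p$–$L_4$ Khintchine inequality*, arXiv:2503.11869 (2025).

[DG] D. Dzindzalieta, F. Götze, *Half-spaces with influential variable*, Theory Probab. Appl. 65 (2020).

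[E] M. L. Eaton, *A note on symmetric Bernoulli random variables*, Ann. Math. Statist. 41 (1970), 1223–1226.

[FHJSZ] T. Figiel, P. Hitczenko, W. B. Johnson, G. Schechtman, J. Zinn, *Extremal properties of Rademacher functions with applications to the Khintchine and Rosenthal inequalities*, Trans. Amer. Math. Soc. 349 (1997), 997–1027.

[GQ] P. Gao, J. Qian, *Fourth-moment geometry of Rademacher sums*, arXiv:2608.17802 (2026).

[H] U. Haagerup, *The best constants in the Khintchine inequality*, Studia Math. 70 (1981), 231–283.

[J] J. Jakimiuk, *Stability of Khintchine inequalities with optimal constants between the second and the $p$-th moment for $p\ge3$*, Bernoulli 32 (2026); arXiv:2503.07001. Numbering and constants refer to the arXiv version.

[K] R. Komorowski, *On the best possible constants in the Khintchine inequality for $p\ge3$*, Bull. London Math. Soc. 20 (1988), 73–75.

[W] P. Whittle, *Bounds for the moments of linear and quadratic forms in independent variables*, Theory Probab. Appl. 5 (1960), 302–305.
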